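\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tl}{\triangleleft}
\newcommand{\tr}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bt}{\mathbin{\underline{\otimes}^{\pm}}}

\title{Unbraiding by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fiore, Steinacker and Wess that a
braided tensor product of two module algebras is an ordinary tensor product
whenever the Hopf algebra is realized in the first factor. If that factor is
replaced by its $2\times2$ matrices, the ordinary and the braided product
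become the two diagonal corners of one algebra, and the unbraiding map is
conjugation by a matrix unit. All the claims of the theorem follow at once.
The matrix device is borrowed from the theory of operator algebras.
\end{abstract}

\section{Introduction and main theorem}

Two associative unital algebras $\A_1,\A_2$ over a field can always be joined
into their ordinary tensor product $\A_1\otimes\A_2$, where they commute with
each other. When a quantum group acts on them this product is in general not
covariant, and one uses a \emph{braided} product instead \cite{Maj}. In
Ref.~\cite{FSW} Fiore, Steinacker and Wess found a condition under which a
change of generators removes the braiding. Here we prove their theorem by
showing that this change of generators is a conjugation.

Let $H$ be a quasitriangular Hopf algebra \cite{Dri}, with coproduct
$\Delta(g)=g_{(1)}\otimes g_{(2)}$, counit $\varepsilon$, antipode $S$ and
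universal $R$-matrix $\R\in H^+\otimes H^-$, where $H^\pm$ are Hopf
subalgebras. There are two braided products. To treat them together we fix a
sign and set
\begin{equation}
r=r^{(1)}\otimes r^{(2)}:=
\begin{cases}
\R & \text{for the upper sign,}\\
\R_{21}^{-1} & \text{for the lower sign,}
\end{cases}
\label{defr}
\end{equation}
with summation understood. In both cases $r\in H^\pm\otimes H^\mp$ and
\begin{equation}
\varepsilon(r^{(1)})\,r^{(2)}=1=r^{(1)}\,\varepsilon(r^{(2)}).
\label{counit}
\end{equation}
A right module algebra is an algebra with a right action $\tl$ such that
\begin{equation}
(aa')\tl g=(a\tl g_{(1)})(a'\tl g_{(2)}),\qquad 1\tl g=\varepsilon(g)1 .
\label{modalg}
\end{equation}
For any right $H^\pm$-module algebra $\A_1$ and any right $H^\mp$-module
algebra $\A_2$, the braided tensor product $\A^\pm=\A_1\bt\A_2$ is the
associative algebra defined on the vector space $\A_1\otimes\A_2$ by
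\begin{equation}
(a\otimes b)(a'\otimes b')=a\,(a'\tl r^{(1)})\otimes(b\tl r^{(2)})\,b' .
\label{product}
\end{equation}
(These standard facts are checked in Appendix \ref{appR}.) It contains
$\A_1,\A_2$ as subalgebras. Within it we write $ab$ for $a\otimes b$, so that
\begin{equation}
ba=(a\tl r^{(1)})(b\tl r^{(2)}),\qquad a\in\A_1,\quad b\in\A_2 .
\label{braid}
\end{equation}
By (\ref{counit}), an element $a$ which is \emph{invariant}, i.e.\ satisfies
$a\tl g=\varepsilon(g)a$, commutes with $\A_2$. Finally, the cross product
$\A_1\rtimes H^\pm$ is generated by the algebras $\A_1$ and $H^\pm$ with the
relations $ag=g_{(1)}(a\tl g_{(2)})$.

\begin{theorem}[Fiore, Steinacker, Wess]
\label{main}
Let $H,\R,H^\pm,\A_1,\A_2$ be as above, for either sign. Assume that there is
an algebra homomorphism $\varphi:\A_1\rtimes H^\pm\to\A_1$ which restricts to
the identity of $\A_1$, and define
\begin{equation}
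\chi^\pm:\A_2\to\A^\pm,\qquad
\chi^\pm(b):=\varphi(r^{(1)})\,(b\tl r^{(2)}).
\label{defchi}
\end{equation}
Then the map
\begin{equation}
T:\A_1\otimes\A_2\to\A^\pm,\qquad T(a\otimes b):=a\,\chi^\pm(b)
\label{defT}
\end{equation}
is an algebra isomorphism from the ordinary onto the braided tensor product.
In particular $\chi^\pm$ is an injective algebra homomorphism, its image
$\tilde\A_2^\pm$ commutes with $\A_1$, and
$\A^\pm=\A_1\otimes\tilde\A_2^\pm$.
\end{theorem}

\begin{proof}
In the cross product $(Sg_{(1)})\,a\,g_{(2)}=a\tl g$. Applying $\varphi$ gives
\begin{equation}
a\tl g=\varphi(Sg_{(1)})\,a\,\varphi(g_{(2)}).
\label{inner}
\end{equation}
Let $\M$ be the algebra of $2\times2$ matrices over $\A_1$, with matrix units
$e_{ij}$ ($i,j=0,1$). Like any algebra which receives a homomorphism from
$H^\pm$, it is a module algebra under the adjoint action:
\begin{equation}
m\tl g:=\Phi(Sg_{(1)})\,m\,\Phi(g_{(2)}),\qquad
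\Phi(g):=\begin{pmatrix}\varepsilon(g)&0\\0&\varphi(g)\end{pmatrix}.
\label{adjoint}
\end{equation}
From this and (\ref{inner}) we read off
\begin{equation}
(ae_{00})\tl g=\varepsilon(g)\,ae_{00},\qquad
(ae_{11})\tl g=(a\tl g)\,e_{11},\qquad
e_{01}\tl g=\varphi(g)\,e_{01}.
\label{entries}
\end{equation}

Now form the algebra $\E:=\M\bt\A_2$. The idempotents $e_{00},e_{11}$ are
invariant, so they commute with $\A_2$. Hence the corner
$\E_i:=e_{ii}\E e_{ii}$ equals $(\A_1e_{ii})\otimes\A_2$, and we identify it
with the vector space $\A_1\otimes\A_2$ by dropping the symbol $e_{ii}$.
Inserting the first two relations (\ref{entries}) in the product law
(\ref{product}), we see that $\E_0$ is the ordinary tensor product algebra and
$\E_1$ is $\A^\pm$.

Since $e_{01}e_{10}=e_{00}$ and $e_{10}e_{01}=e_{11}$, the conjugation
$x\mapsto e_{10}\,x\,e_{01}$ is an algebra isomorphism $\E_0\to\E_1$, with
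inverse $y\mapsto e_{01}\,y\,e_{10}$. This isomorphism is $T$, because by
(\ref{braid}) and the last relation (\ref{entries})
\begin{equation}
e_{10}\,(ae_{00}b)\,e_{01}
=ae_{10}\,(e_{01}\tl r^{(1)})\,(b\tl r^{(2)})
=a\,\varphi(r^{(1)})\,e_{11}\,(b\tl r^{(2)}).
\label{conj}
\end{equation}
The remaining claims follow from $T(a\otimes1)=a$ and
$T(1\otimes b)=\chi^\pm(b)$.
\end{proof}

The conjugation also supplies the inverse change of generators, and the second
expression for $\chi^\pm$ given in Proposition 1 of Ref.~\cite{FSW}. We derive
both in Appendix \ref{appprop}.

\begin{prop}
\label{formulae}
Under the assumptions of Theorem \ref{main},
\begin{align}
T^{-1}(ab)&=a\,\varphi(Sr^{(1)})\otimes(b\tl r^{(2)}),\label{inverse}\\
\chi^\pm(b)&=(b\tl r^{-1(2)})\,\varphi(Sr^{-1(1)}).\label{second}
\end{align}
\end{prop}

Let us compare with the earlier proofs. In Ref.~\cite{FSW} four separate
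calculations with $\R$ show that the image of $\chi^+$ commutes with $\A_1$,
that $\chi^+$ is multiplicative, that it is injective, and that the products
$a\chi^+(b)$ span $\A^+$. The third relies on inverting an auxiliary element
$\varphi(S^{-1}\R^{(1)})\tl\R^{(2)}$, for which $H^-$ must act on $\A_1$ as
well. In Ref.~\cite{JLPV} Jara Mart\'{\i}nez, L\'opez Pe\~na, Panaite and Van
Oystaeyen obtain the isomorphism $T$ from their ``invariance under twisting''
(Theorem 4.8 there, generalized in Ref.~\cite{Pan}). That theorem has among its
hypotheses the multiplicativity of $\chi^+$ and three identities for a
companion map, and it yields a twisted product which must then be recognized
as the ordinary one. None of these verifications occurs in the proof above, and
formula (\ref{defchi}) comes out of it rather than having to be guessed. Apart
from (\ref{counit}), the identities obeyed by $\R$ are needed only to know that
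braided tensor products are associative. That fact does not involve $\varphi$,
and it is already required to state the theorem.

The ideas used here have the following sources. It is classical that a cross
product by an action of the form (\ref{inner}) is an ordinary tensor product
\cite[Example 7.3.3]{Mon}; a version for Yetter--Drinfeld module algebras is
Lemma 3.5 of Ref.~\cite{CC}. Comparing two actions by placing them in the
corners of a $2\times2$ matrix algebra is a device of Connes \cite{Con}. The
closest work is Ref.~\cite{MRW}, where Meyer, Roy and Woronowicz use
conjugation between such corners, together with twisted tensor products of
Hilbert modules, to treat cocycle conjugate coactions on $C^*$-algebras. Their
Corollary 5.18 is a $C^*$-analog of Theorem \ref{main}; for von Neumann
algebras see Ref.~\cite{DK}. Those results do not cover abstract module
algebras, and we do not use them. What the present note adds is that in the
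algebraic setting the device needs only the homomorphism
$\Phi=\varepsilon\oplus\varphi$, and that it produces exactly the maps
$\chi^\pm$.

The rest of the note consists of complements. Section \ref{direct} gives an
independent check of the theorem, and Section \ref{left} treats left actions.

\section{Unbraiding without matrices}
\label{direct}

Once the formula for $T$ is known, it can also be checked by hand. The check
merges the first two calculations of Ref.~\cite{FSW} into one and, by working
with $T$ as in Ref.~\cite{JLPV}, avoids the other two.

The algebra $H^\pm\otimes H^\mp$ acts from the right on the vector space
$\A_1\otimes\A_2$ by
$(a\otimes b)\cdot(g\otimes h):=a\varphi(g)\otimes(b\tl h)$. The map $T$ is the
action of the invertible element $r$, so it is bijective. Denote further copies
of $r$ by primes. Using the coproduct formulae of Appendix \ref{appR}, and in
the second step also $c\,\varphi(g)=\varphi(g_{(1)})(c\tl g_{(2)})$ for
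$c=a'\varphi(r^{(1')})$, we find
\begin{align*}
T(aa'\otimes bb')
&\overset{(\ref{hex2})}{=}
 aa'\varphi(r^{(1')})\,\varphi(r^{(1)})\otimes(b\tl r^{(2)})(b'\tl r^{(2')})\\
&\overset{(\ref{hex1})}{=}
 a\varphi(r^{(1)})\,\bigl[(a'\varphi(r^{(1')}))\tl r^{(1'')}\bigr]
 \otimes(b\tl r^{(2)}r^{(2'')})(b'\tl r^{(2')}).
\end{align*}
By (\ref{product}) the last expression is $T(a\otimes b)\,T(a'\otimes b')$.

\section{Unbraiding left module algebras}
\label{left}

Let $\hat\A_1,\hat\A_2$ be left module algebras of $H^\pm,H^\mp$ respectively.
Their braided tensor product is defined by either of the equivalent relations
\begin{equation}
ba=(r^{-1(1)}\tr a)(r^{-1(2)}\tr b),\qquad
ab=(r^{(2)}\tr b)(r^{(1)}\tr a),
\label{leftbraid}
\end{equation}
and the cross product $H^\pm\ltimes\hat\A_1$ by $ga=(g_{(1)}\tr a)g_{(2)}$. If
$\hat\varphi:H^\pm\ltimes\hat\A_1\to\hat\A_1$ is a homomorphism which fixes
$\hat\A_1$, then $g\tr a=\hat\varphi(g_{(1)})\,a\,\hat\varphi(Sg_{(2)})$.

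We therefore replace (\ref{adjoint}) by
$g\tr m:=\Phi(g_{(1)})\,m\,\Phi(Sg_{(2)})$, with
$\Phi=\varepsilon\oplus\hat\varphi$. The two corners are again the ordinary and
the braided product. Since $g\tr e_{10}=\hat\varphi(g)e_{10}$, the second
relation (\ref{leftbraid}) gives
\begin{equation}
e_{10}\,(ae_{00}b)\,e_{01}
=a\,(r^{(2)}\tr b)\,\hat\varphi(r^{(1)})\,e_{11}.
\end{equation}
Thus $a\otimes b\mapsto a\hat\chi^\pm(b)$, with
$\hat\chi^\pm(b):=(r^{(2)}\tr b)\hat\varphi(r^{(1)})$, is an isomorphism from
the ordinary onto the braided product. This is Theorem 2 of Ref.~\cite{FSW}.

\appendix
\section{Appendix}

\subsection{The $R$-matrix and the product law}
\label{appR}

For completeness we verify the standard facts \cite{Maj} behind the definition
of $\A^\pm$. By the definition of quasitriangularity, $r=\R$ is invertible and
satisfies
\begin{align}
(\Delta\otimes\id)\,r&=r_{13}\,r_{23},\label{hex1}\\
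(\id\otimes\Delta)\,r&=r_{13}\,r_{12}.\label{hex2}
\end{align}
Taking inverses and permuting the tensor factors cyclically turns each of these
relations for $\R$ into the other one for $\R_{21}^{-1}$. So both hold for both
signs. Applying $\varepsilon$ to the first factor of (\ref{hex1}) and to the
last factor of (\ref{hex2}), and cancelling $r$, we get (\ref{counit}).
Applying $S$ to the first factor of (\ref{hex1}) and multiplying it into the
second, we get $r^{-1}=(S\otimes\id)r$. In particular
$\R^{-1}\in H^+\otimes H^-$, so that $r$ and $r^{-1}$ lie in
$H^\pm\otimes H^\mp$.

By (\ref{counit}), $1\otimes1$ is a unit for (\ref{product}), the two factors
are subalgebras, and $(a\otimes1)(1\otimes b)=a\otimes b$. The product is
associative because both bracketings of
$(a\otimes b)(a'\otimes b')(a''\otimes b'')$ equal
\[
a\,(a'\tl r^{(1)})\,(a''\tl r^{(1'')}r^{(1')})\otimes
(b\tl r^{(2)}r^{(2')})\,(b'\tl r^{(2'')})\,b'' .
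\]
Here one uses (\ref{modalg}) and (\ref{hex2}) if the first two elements are
multiplied first, and (\ref{modalg}) and (\ref{hex1}) otherwise. This covers
(\ref{leftbraid}) too: left module algebras are right module algebras of the
bialgebra with the opposite product, in which $r^{-1}$ satisfies (\ref{hex1})
and (\ref{hex2}).

For $H=U_q\mathbf{g}$ the sum in (\ref{defr}) is infinite. The proof of Theorem
\ref{main} holds under both usual readings of this sum. In the $h$-adic one all
tensor products are completed and all maps are continuous; $\M$ is just four
copies of $\A_1$, so nothing changes. In the algebraic one, the expression
$r^{(1)}\otimes(b\tl r^{(2)})$ reduces to a finite sum in $H^\pm\otimes\A_2$
for every $b\in\A_2$. The product law, its associativity, the map $\chi^\pm$
and (\ref{conj}) involve $r$ only through such expressions.

\subsection{Proof of Proposition \ref{formulae}}
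\label{appprop}

By (\ref{adjoint}), $e_{10}\tl g=\varphi(Sg)\,e_{10}$. Hence (\ref{braid})
gives
\[
e_{01}\,(ae_{11}b)\,e_{10}=a\,\varphi(Sr^{(1)})\,e_{00}\,(b\tl r^{(2)}),
\]
which is (\ref{inverse}). Next, $mb=(b\tl r^{-1(2)})(m\tl r^{-1(1)})$ for all
$m\in\M$, as one sees by applying (\ref{braid}) to the right-hand side. With
$m=e_{10}$ this gives
\[
e_{10}\,b\,e_{01}=(b\tl r^{-1(2)})\,\varphi(Sr^{-1(1)})\,e_{11},
\]
which is (\ref{second}). \qed

\end{document}
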